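# A short proof of the Bakshi–Lê–Przytycki theorem on the skein module of the connected sum of two solid tori

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bakshi, Lê and Przytycki determined the Kauffman bracket skein module of the connected sum of two solid tori over $\mathbb Z[q^{\pm1}]$. We give a short proof of their theorem. Tangles with one through-strand in the genus two handlebody form an algebra with two quadratic generators, and the handle slide reverses words in these generators. The theorem then follows from two short evaluations and division by a quadratic polynomial.

## 1. Introduction

Let $R=\mathbb Z[q^{\pm1}]$. The skein module $\mathcal S(M)$ of an oriented 3-manifold $M$ is the $R$-module spanned by isotopy classes of framed links, modulo the Kauffman relations: a crossing is $q$ times one smoothing plus $q^{-1}$ times the other, and a trivial circle is $-q^2-q^{-2}$.

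Let $F\subset\mathbb C$ be the disk $|\zeta|\le 3$ with the open disks of radius $1/2$ about $\pm1$ removed. Put
$$H=F\times[-1,1],\qquad \gamma=\partial H\cap\{\operatorname{Re}\zeta=0\}.$$
Attaching a 2-handle to $H$ along $\gamma$ gives $H_1\#H_1$, the connected sum of two solid tori.

Let $x_1$, $x_2$, $y$ be the simple closed curves in $F$ around the hole at $1$, the hole at $-1$, and both holes. The skein module of a thickened surface is free on the multicurves without trivial components [P1, Theorem 2.3]. Hence, with the stacking product,
$$\mathcal S(H)=\Lambda[y],\qquad\text{where }\Lambda=R[x_1,x_2].$$

Write $\{n\}=q^{2n}-q^{-2n}$. Define $S_n(x)$ for all $n\in\mathbb Z$ by $S_{-1}=0$, $S_0=1$ and $S_{n+1}+S_{n-1}=xS_n$. Then $S_{-n-1}=-S_{n-1}$.

**Theorem** (Bakshi–Lê–Przytycki [BLP, Theorems 1 and 3.1]). *The map $\Phi:\Lambda[y]\to\mathcal S(H_1\#H_1)$ induced by inclusion is surjective. Its kernel is the $\Lambda$-span $\mathcal G$ of the elements*
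$$G_n=\{n+1\}S_n(y)+(-1)^{n+1}\{1\}S_n(x_1)S_n(x_2),\qquad n\ge1 .$$
*Thus $\mathcal S(H_1\#H_1)\cong R[x_1,x_2,y]/\mathcal G$.*

**Previous work.** Przytycki [P2] showed that the skein module of a connected sum is the tensor product of those of the summands once all $q^k-1$ are inverted. Bakshi and Przytycki [BP] conjectured a set of handle slides that generates $\ker\Phi$ over $R$. The theorem and that conjecture were proved in [BLP], which is the only earlier proof I know.

That proof splits the slide relations into four families. One family is evaluated with a closed formula of Esebre and Gelca [EG], obtained by solving a coupled inhomogeneous system of skein recursions. The result is matched with the $G_n$ through two triangular changes of generators and a fourth-order recurrence. Each of the other three families needs its own diagrammatic argument.

**What is new.** The contribution of this paper is the proof. We put the ends of a tangle on the top and bottom of $H$, so that tangles can be multiplied. The handle slide becomes reversal of words, and only one family of relations appears. We evaluate this family by linearity from two values.

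The proof uses one skein identity, which has a single crossing. It uses no result of [BLP] or [EG]. The background facts needed are the basis of $\mathcal S(H)$ above and the standard description of a 2-handle attachment, recalled with its proof at (1).

Some ingredients are familiar. The half-turn symmetry was used for two-bridge links by Lê and Tran [LT]. Identity (3) is a skein form of the Cayley–Hamilton identity. The element $Y$ of Section 3 is the usual central element of a rank one affine Hecke algebra.

## 2. The algebra of one-strand tangles

Let $\nu$ be the constant vector field on $H$ in the real direction. Let $\mathcal A$ be the skein module of framed tangles in $H$ that consist of closed components and one arc from $(0,-1)$ to $(0,1)$, framed by $\nu$ at its ends. Stacking $\alpha$ below $\beta$ defines a product $\alpha\beta$. The unit $1$ is the vertical strand.

Let $e\subset F$ be the segment from $0$ to $-3i$. Draw $x_1,x_2,y$ in the pair of pants $F\setminus e$, and regard them as elements of $\mathcal A$ by adding the vertical strand. The curves $x_1,x_2$ slide along the walls of the holes, so they are central. Thus $\mathcal A$ is a $\Lambda$-algebra.

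### Closures

The points $(0,\pm1)$ cut $\gamma$ into a front half, which projects to $e$, and a back half. Closing a tangle with one of these halves, framed by $\nu$, gives $\Lambda$-linear maps $t,t':\mathcal A\to\Lambda[y]$, respectively. The standard handle sliding lemma ([P1]; in this relative form [BL, §3]) says that $\Phi$ is surjective and
$$\ker\Phi=(t'-t)(\mathcal A).\tag{1}$$

Here is the argument. The two closures of a tangle are isotopic across the core disk of the handle. Conversely, links and skein triples can be pushed off the cocore of the handle into $H$. A generic isotopy crosses the cocore finitely often. Each crossing replaces an arc of the link running along $\gamma$ by the complementary arc. After sliding their ends along $\gamma$, we may take these arcs to be the two halves. So pushing links into $H$ defines an inverse to the map $\mathcal S(H)/(t'-t)(\mathcal A)\to\mathcal S(H_1\#H_1)$.

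Since $y$ misses $e$, a copy of $y$ at the bottom or top of a tangle can be moved clear of the front closing arc. Therefore
$$t(y\beta)=y\,t(\beta)=t(\beta y)\qquad(\beta\in\mathcal A).\tag{2}$$

### Braids

A loop $g:[-1,1]\to F$ based at $0$ gives a one-strand braid $s\mapsto(g(s),s)$, which we frame by $\nu$ and also call $g$. This defines a homomorphism $\pi_1(F,0)\to\mathcal A^\times$. If the holes are filled in, every such braid becomes isotopic to $1$ as a framed arc. We use this to compare framings.

The group $\pi_1(F,0)$ is generated by the counterclockwise unit circles $a$ and $b$ about $1$ and $-1$. Each of $g=a,\ b,\ ab$ is represented by a simple counterclockwise loop that meets $e$ only at $0$. Its inward push-off $\bar g$ is $x_1,\ x_2,\ y$, respectively.

**Lemma 1.** *For $g\in\{a,b,ab\}$,*
$$q^2g+q^{-2}g^{-1}=-\bar g,\qquad t(g^{\pm1})=\bar g.\tag{3}$$
*Moreover, $a$ and $b$ generate $\mathcal A$ as a $\Lambda$-algebra.*

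*Proof.* Project to $F$, separating the bottom end ($-$) and the top end ($+$) slightly. Consider the following skein relation. Here `o` stands for the holes enclosed by $g$, and the strand ending at $+$ is the overpass.

```
    .-----.               .-----.                 .-----.
   (   o   )             (   o   )               (   o   )
    \     /               \     /                 '-----'
     \   /                 \   /
      \ /                   | |
       /        =   q       | |      +  q^-1
      / \                   | |                     .-.
     /   \                 /   \                   /   \
    +     -               +     -                 +     -
```

Use the blackboard framing, adjusted at the ends so that the short arc is $1$. The diagrams on the right are then $g$ and $\bar g$. The diagram on the left is $g^{-1}$ up to framing. It becomes a curl of value $-q^{-3}$ when the holes are filled. Thus
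$$-q^{-3}g^{-1}=q\,g+q^{-1}\bar g,$$
which is the first identity. (The mirror convention for crossings exchanges $q$ and $q^{-1}$ throughout. This does not change $\mathcal G$.)

For the second identity, push the closing arc of $t(g^{\pm1})$ across $e\times[-1,1]$ onto $\{0\}\times[-1,1]$. The result is an essential simple curve in the vertical annulus over the loop $g$, so it is isotopic to $\bar g$. The framings agree because both curves become zero-framed unknots when the holes are filled.

Finally, take any tangle in general position. Push each strand that crosses $e\times[-1,1]$ horizontally along $e$ and past $0$. The diagram now meets $e$ only at its ends. Resolve all crossings and remove trivial circles. The remaining closed curves lie in $F\setminus e$, so they are copies of $x_1,x_2,y$.

In a crossingless diagram heights can be changed freely. Each term is therefore a scalar times a monomial in $x_1,x_2,y$ times a braid. By (3), the $\Lambda$-algebra generated by $a,b$ contains $a^{-1}$, $b^{-1}$ and $y$, so it is all of $\mathcal A$. ∎

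### The slide reverses words

The half-turn $(\zeta,s)\mapsto(\bar\zeta,-s)$ preserves $H$, its orientation, the field $\nu$ and each hole. It exchanges top and bottom, so it induces a $\Lambda$-linear anti-automorphism $\beta\mapsto\beta^*$ of $\mathcal A$. It fixes the braids $a$ and $b$. Hence $*$ reverses words in $a$ and $b$.

The half-turn also exchanges the two halves of $\gamma$. It acts trivially on $\mathcal S(H)$, because it preserves every basis multicurve up to isotopy. So $t'(\beta)=t(\beta^*)$, and (1) becomes
$$\ker\Phi=\{\,t(\beta^*-\beta):\beta\in\mathcal A\,\}.\tag{4}$$

## 3. Proof of the theorem

Put $A=-q^2a$, $B=-q^2b$ and $Z=-AB=-q^4ab$. The closure $t(1)$ is a trivial circle, so $t(1)=-q^2-q^{-2}$. By (3),
$$A+A^{-1}=x_1,\qquad B+B^{-1}=x_2,\qquad q^{-2}Z+q^2Z^{-1}=y,\tag{5}$$
$$t(A^{\pm1})=-q^{\pm2}x_1,\qquad t(B^{\pm1})=-q^{\pm2}x_2,\qquad t(Z^{\pm1})=-q^{\pm4}y.\tag{6}$$

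### Step 1. One family of relations

Since $A$ and $B$ generate $\mathcal A$ and satisfy monic quadratic equations over $\Lambda$, the alternating words in $A,B$ span $\mathcal A$ over $\Lambda$. Alternating words of odd length are palindromes and contribute nothing to (4). Those of even length are, up to sign, the powers of $Z$ and of $Z^*=-BA$. Hence $\ker\Phi$ is spanned over $\Lambda$ by
$$\kappa_n=t\big((Z^*)^n-Z^n\big),\qquad n\ge1.$$

By (5),
$$Z^{-1}=-(x_2-B)(x_1-A)=Z^*+x_2A+x_1B-x_1x_2.\tag{7}$$
It follows that $Y=Z+Z^{-1}$ satisfies $Y^*=Y$. The sequences $Z^n$ and $(Z^*)^n$ therefore both obey $X_{n+1}+X_{n-1}=YX_n$. With $C=Z^*-Z$, this gives
$$(Z^*)^n-Z^n=S_{n-1}(Y)\,C\qquad(n\in\mathbb Z).\tag{8}$$
Since $S_{n-1}$ is monic of degree $n-1$ for $n\ge1$,
$$\ker\Phi=t\big(\Lambda[Y]\,C\big).\tag{9}$$

### Step 2. Evaluating the relations

Let $z$ be a variable. Define a $\Lambda$-linear map $D:\Lambda[z^{\pm1}]\to\Lambda[y]$ and a Laurent polynomial $P$ by
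$$D(z^n)=q^{2n}S_{n-1}(y),\qquad P=z^2+z^{-2}+x_1x_2(z+z^{-1})+x_1^2+x_2^2-2 .$$
Note that
$$D(1)=0,\qquad D(z^n+z^{-n})=\{n\}S_{n-1}(y).\tag{10}$$

**Lemma 2.** *For every $h\in\Lambda[z^{\pm1}]$, we have $t\big(h(Z)\,C\big)=D(hP)$.*

*Proof.* Let $y$ act on $\Lambda[z^{\pm1}]$ as multiplication by $q^{-2}z+q^2z^{-1}$. The resulting $\Lambda[y]$-module is generated by $1$ and $z^{-1}$. Both sides of the identity are $\Lambda[y]$-linear in $h$: the left side by (2) and (5), and the right side by the recursion for $S_n$. So it suffices to check $h=1$ and $h=z^{-1}$.

*The case $h=1$.* By (7),
$$C=Z^{-1}-Z-x_2A-x_1B+x_1x_2 .$$
Then (6) and (10) give $t(C)=\{2\}y+\{1\}x_1x_2=D(P)$.

*The case $h=z^{-1}$.* We have
$$Z^{-1}C=Z^{-2}-1-x_2Z^{-1}A-x_1Z^{-1}B+x_1x_2Z^{-1},$$
where $Z^{-2}=q^{-2}yZ^{-1}-q^{-4}$ and $Z^{-1}A=-B^{-1}$. Thus (2) and (6) evaluate every term except $Z^{-1}B$.

For that term, $BZB^{-1}=Z^*$ gives $BYB^{-1}=Y^*=Y$. Since $y=q^{-2}Y+\{1\}Z^{-1}$, we get
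$$\{1\}\,t(Z^{-1}B-BZ^{-1})=t(yB-By)=0 .$$
As $\Lambda[y]$ is a domain, $t(Z^{-1}B)=t(BZ^{-1})=-t(A^{-1})$. Substituting these values yields
$$t(Z^{-1}C)=q^2-q^{-2}(x_1^2+x_2^2-2)-q^{-4}x_1x_2\,y-q^{-6}(y^2-1).$$
Term by term, this is the image under $D$ of
$$z^{-1}P=z+x_1x_2+(x_1^2+x_2^2-2)z^{-1}+x_1x_2z^{-2}+z^{-3}.\qquad∎$$

Put $w=z+z^{-1}$. By (9) and Lemma 2,
$$\ker\Phi=D\big(P\,\Lambda[w]\big),\qquad P=w^2+x_1x_2w+x_1^2+x_2^2-4.\tag{11}$$

### Step 3. Division by $P$

For $n\ge1$, the element $z^{n+1}+z^{-n-1}$ is a monic polynomial of degree $n+1$ in $w$. Let $r_nw+s_n$, with $r_n,s_n\in\Lambda$, be its remainder on division by $P$. Then
$$E_n=z^{n+1}+z^{-n-1}-r_nw-s_n$$
is $P$ times a monic polynomial of degree $n-1$ in $w$. So $E_1,E_2,\dots$ form a $\Lambda$-basis of $P\,\Lambda[w]$.

To find $r_n$, embed $\Lambda$ in $R[u^{\pm1},v^{\pm1}]$ by $x_1=u+u^{-1}$ and $x_2=v+v^{-1}$. Then
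$$P=(w+uv+u^{-1}v^{-1})(w+uv^{-1}+u^{-1}v),$$
so $E_n$ vanishes at $z=-uv$ and at $z=-uv^{-1}$. Subtracting these two equations gives
$$(-1)^{n+1}(u^{n+1}-u^{-n-1})(v^{n+1}-v^{-n-1})+r_n(u-u^{-1})(v-v^{-1})=0 .$$
Hence $r_n=(-1)^nS_n(x_1)S_n(x_2)$. By (10),
$$D(E_n)=\{n+1\}S_n(y)-\{1\}r_n=G_n .$$
With (11), this shows $\ker\Phi=\mathcal G$ and proves the theorem. ∎

Formula (11) also explains the form of the answer. The polynomial $P$ is the classical equation of the reducible $SL_2$-characters of a free group of rank two. On $\Lambda[w]$, the map $D$ is a scalar multiple of the Askey–Wilson divided difference operator.

## 4. Two consequences

The conjecture of [BP], first proved in [BLP, Theorem 3.5], already follows from Step 1.

**Corollary.** *The kernel of $\Phi$ is spanned over $\Lambda$ by the elements $y^k-\operatorname{sl}(y^k)$, $k\ge1$. Here $\operatorname{sl}$ slides the outermost strand of $y^k$ over the handle at the point where it crosses $e$. Either direction of sliding may be used.*

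*Proof.* The tangles $\beta_k^\pm=y^{k-1}(ab)^{\pm1}$ have front closure $y^k$, and their back closures are the two slides. By (5), $\beta_k^\pm$ is a unit times $Z^{\pm k}$ plus an $R$-linear combination of the $Z^j$ with $|j|<k$.

Define $\kappa_j$ for all integers $j$ by the formula in Step 1. Then $\kappa_0=0$ and $\kappa_{-j}=-\kappa_j$ by (8). So $(t'-t)(\beta_k^\pm)$ is a unit times $\kappa_k$ plus a combination of $\kappa_1,\dots,\kappa_{k-1}$. These elements therefore have the same span as the $\kappa_k$. ∎

**Remark on torsion.** The last corollary of [BLP] states that all torsion in $\mathcal S(H_1\#H_1)$ is annihilated by $\{1\}$. That statement needs correction, although their main theorem is unaffected. Put
$$\theta=(q^4+q^{-4})S_3(y)-(x_1^2-2)(x_2^2-2)\,y .$$
Then $\{2\}\theta=G_3-(x_1^2-2)(x_2^2-2)G_1\in\mathcal G$. However, $\{1\}\theta\notin\mathcal G$, because an element of $\mathcal G$ of degree $3$ in $y$ has leading coefficient divisible by $\{4\}$. So $\Phi(\theta)$ is a torsion element that $\{1\}$ does not annihilate.
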